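\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fT}{\mathfrak{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Triality and holomorphic vertex operator algebras]{Triality and uniqueness of three holomorphic vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

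\begin{document}

\begin{abstract}
In this article, we give a short proof of a theorem of Lam and Shimakura: each of the Lie algebras $E_{6,3}G_{2,1}^3$, $A_{2,3}^6$ and $A_{5,3}D_{4,3}A_{1,1}^3$ is the weight one space of only one strongly regular holomorphic vertex operator algebra of central charge $24$. A single $\Z_3$-orbifold construction takes all three cases to the Niemeier lattice with root system $D_4^6$. The orbifold is identified from one vector of the twisted module, so no dimension formula and no table of modules is needed.
\end{abstract}
\maketitle

\section{Introduction}

In 1993, Schellekens \cite{Sc} listed the $71$ possible weight one Lie algebras of holomorphic vertex operator algebras (VOAs) of central charge $24$; see also \cite{EMS}. The types $E_{6,3}G_{2,1}^3$, $A_{2,3}^6$ and $A_{5,3}D_{4,3}A_{1,1}^3$ were realized by Miyamoto \cite{Mi} and by Sagaki and Shimakura \cite{SS}. Lam and Shimakura \cite{LS19} proved that these three Lie algebras determine their VOAs. Their method is to pass from an unknown VOA $V$ to a lattice VOA by an orbifold construction, and then to determine the conjugacy class of the automorphism that leads back to $V$. They treat the three cases separately and use two Niemeier lattices. In each case the orbifold is identified by a dimension formula, whose correction terms are controlled by tables of modules over affine VOAs.

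Uniqueness is now known for all $70$ non-zero Lie algebras in the list, and there are several uniform proofs. H\"ohn and M\"oller \cite{HM} use a computer-assisted classification of automorphisms of Niemeier lattice VOAs, together with Schellekens' decomposition of $V$ over its affine subVOA. M\"oller and Scheithauer \cite{MS23,MS24} derive from a dimension formula a bijection with the generalized deep holes of the Leech lattice VOA, and then classify these holes; see also \cite{LM}. Betsumiya, Lam and Shimakura \cite{BLS}, following H\"ohn \cite{Ho}, describe $V$ as a simple current extension. This requires the commutant of a Cartan subalgebra, its fusion rules and its automorphism group. These works cover far more cases than we do, but their general machinery is still needed when they are specialized to the three Lie algebras above.

In this article, we keep the reverse orbifold strategy of \cite{LS19} and base it on the following observation. In each case $V_1$ has a simply-laced simple ideal of level $3$ with two roots $\alpha,\beta$ such that $(\alpha|\beta)=1$. Put
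\[
h=(\alpha+\beta)/3,
\]
and let $W$ be the orbifold of $V$ by the inner automorphism $\sigma_h$. The vacuum vector of $V$, viewed in the $\sigma_h$-twisted module, is an element of $W_1$ of weight $\alpha+\beta$. This weight is so long that the element must lie in a simple ideal of level $1$. The root vectors of $\alpha$ and $\beta$ lie in the same ideal and commute, although $\alpha+\beta$ is a weight of the ideal. This can happen only if the reverse automorphism, which has order $3$, is outer on the ideal. Hence the ideal has type $D_{4,1}$. It follows quickly that $W$ is the lattice VOA of $Ni(D_4^6)$, and we obtain a new proof of the main theorem of \cite{LS19}:

\begin{theorem}\label{T:main}
Let $V$ and $V'$ be strongly regular holomorphic VOAs of central charge $24$. Suppose that $V_1$ and $V'_1$ have the same type, and that it is $E_{6,3}G_{2,1}^3$, $A_{2,3}^6$ or $A_{5,3}D_{4,3}A_{1,1}^3$. Then $V\cong V'$.
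\end{theorem}

The observation replaces the dimension formula and the tables. The same vector shows that $\sigma_h\neq1$, which for $A_{2,3}^6$ is deduced in \cite{LS19} from theorems on commutants and on rationality of extensions. The lattice $Ni(E_6^4)$ and the twisted modules of lattice VOAs do not appear. Apart from standard Lie theory and Niemeier's classification, we quote only general results: those of Dong and Mason on $V_1$, Li's $\Delta$-operator, the cyclic orbifold theorem, and the description of the automorphism group of a lattice VOA.

Several ingredients come from earlier work. That all three Lie algebras can be reached from $Ni(D_4^6)$ was shown in \cite{SS}; see also \cite{HM,Lam}. For $A_{2,3}^6$, our $h$ is the element used in \cite{LS19}. Finding roots of an orbifold inside Li's twisted module is a technique of \cite{LS16}, and Lemma \ref{L:bound} is a variant of \cite[Lemma 3.6]{LS16}. Section \ref{S:conj} follows the outline of \cite[Section 3]{LS19}, with one additional conjugacy class. The choice of $h$ is suggested by the conformal embedding $A_{2,3}\subset D_{4,1}$ \cite{SW}. What we add is the uniform choice of $h$ and the argument of Proposition \ref{P:D4}.

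The article is arranged as follows. Section 2 recalls the facts on VOAs that we use. Section 3 treats three conjugacy classes in the automorphism group of the lattice VOA of $Ni(D_4^6)$. Section 4 states the orbifold theorem. In Section 5, we identify $W$ and prove Theorem \ref{T:main}.

\medskip
\begin{center}
{\bf Notations}

\smallskip
\begin{small}
\begin{tabular}{lp{0.76\textwidth}}
$(\cdot|\cdot)$& the invariant form on a simple Lie algebra for which long roots have norm $2$.\\
$\langle\cdot|\cdot\rangle$& the invariant form on $V_1$ given by $a_{(1)}b=\langle a|b\rangle\1$.\\
$\g^g$, $V^g$& the fixed points of an automorphism $g$.\\
$Ni(R)$& the Niemeier lattice with root system $R$.\\
$\Out(\g)$& the group of automorphisms of $\g$ modulo inner ones.\\
$\sigma_h$& the automorphism $\exp(-2\pi\sqrt{-1}h_{(0)})$, where $h\in V_1$.\\
$U(1)$& the Lie algebra of dimension $1$.\\
$X_{n,k}$& a simple Lie algebra of type $X_n$ and level $k$.
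\end{tabular}
\end{small}
\end{center}

\section{Preliminary}

We write $Y(a,z)=\sum_j a_{(j)}z^{-j-1}$ for vertex operators and $\1$ for the vacuum vector. \emph{Strongly regular} means rational, $C_2$-cofinite, self-dual and of CFT-type. Such a VOA $V$ is \emph{holomorphic} if every irreducible $V$-module is isomorphic to $V$. Throughout this section, $V$ is strongly regular.

\subsection{Weight one Lie algebras}
The space $V_1$ is a Lie algebra with bracket $[a,b]=a_{(0)}b$. On a simple ideal we have $\langle\cdot|\cdot\rangle=k(\cdot|\cdot)$, and the scalar $k$ is its \emph{level}.

\begin{proposition}[\cite{DM06,FZ}]\label{P:int}
The level $k$ of a simple ideal $\fs$ of $V_1$ is a positive integer. Under the modes of $\fs$, the space $V$ is a direct sum of irreducible integrable highest weight modules of level $k$ over the affine Lie algebra of $\fs$.
\end{proposition}

Thus the modes $x_{(-j)}$, with $x\in\fs$ and $j>0$, generate $V$ from the graded subspace
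\[
\Omega_\fs=\{v\in V\mid x_{(j)}v=0\text{ for all }x\in\fs,\ j>0\}.
\]
This subspace is a sum of finite-dimensional $\fs$-modules whose highest weights $\lambda$ satisfy $(\lambda|\theta)\le k$, where $\theta$ is the highest root. Since $\theta$ is dominant and the set of weights is invariant under the Weyl group, we get
\begin{equation}\label{E:top}
|(\mu|\gamma)|\le k\quad\text{for all weights $\mu$ of $\Omega_\fs$ and all long roots $\gamma$ of $\fs$.}
\end{equation}

\begin{proposition}[\cite{DM04a,DM04b}]\label{P:DM}
Assume that $V$ is holomorphic of central charge $24$ and that $V_1$ is not abelian.
\begin{enumerate}[{\rm (1)}]
\item $V_1$ is semisimple, and $h^\vee/k=(\dim V_1-24)/24$ for each simple ideal, where $h^\vee$ is its dual Coxeter number and $k$ is its level.
\item If $V_1$ has rank $24$, then $V$ is isomorphic to the lattice VOA of the Niemeier lattice whose root system is that of $V_1$.
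\end{enumerate}
\end{proposition}

We also use two standard facts about an automorphism $g$ of a semisimple Lie algebra with $g^3=1$. Three simple ideals permuted cyclically by $g$ contribute one diagonal copy to the fixed-point algebra. A $g$-stable simple ideal $\fs$ contributes $\fs^g$, which has the same rank as $\fs$ if $g$ is inner on $\fs$; and $g$ is inner on $\fs$ unless $\fs$ has type $D_4$, since otherwise $|\Out(\fs)|\le2$.

\subsection{$\Delta$-operator and twisted modules}

\begin{proposition}[{\cite[Proposition 5.4]{Li}}]\label{P:Li}
Let $h\in V_1$, and assume that $h_{(0)}$ is semisimple on $V$ with eigenvalues in $\frac13\Z$. Put
\[
\Delta(h,z)=z^{h_{(0)}}\exp\Bigl(\sum_{j\ge1}\frac{h_{(j)}}{-j}(-z)^{-j}\Bigr).
\]
Then the operators $Y(\Delta(h,z)a,z)$, $a\in V$, make the vector space $V$ into an irreducible $\sigma_h$-twisted $V$-module $V^{(h)}$.
\end{proposition}

Expanding $\Delta(h,z)$ shows that $L(0)$ and $x_{(0)}$, for $x\in V_1$ with $[h,x]=0$, act on $V^{(h)}$ by
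\begin{equation}\label{E:shift}
L(0)+h_{(0)}+\tfrac12\langle h|h\rangle\qquad\text{and}\qquad x_{(0)}+\langle h|x\rangle,
\end{equation}
respectively.

\section{Conjugacy classes of automorphisms of a Niemeier lattice VOA}\label{S:conj}

In this section, we show that three classes of subgroups of order $3$, acting on the lattice VOA of $Ni(D_4^6)$, are determined by their fixed points in weight one.

\subsection{The simple Lie algebra of type $D_4$}

\begin{lemma}\label{L:D4}
Let $\fd$ be a simple Lie algebra of type $D_4$, and let $\tau,\tau'$ be automorphisms of order $3$.
\begin{enumerate}[{\rm (1)}]
\item If $\tau$ is outer, then $\fd^\tau$ has type $A_2$ or $G_2$.
\item Assume that $\tau$ and $\tau'$ have the same image in $\Out(\fd)\cong S_3$, and that $\fd^\tau\cong\fd^{\tau'}$ has type $A_2$, $G_2$ or $A_1^3U(1)$. Then $\tau$ and $\tau'$ are conjugate by an inner automorphism.
\end{enumerate}
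\end{lemma}

\begin{proof}
We use Kac's classification \cite[Theorem 8.6, Proposition 8.6]{Kac}. The classes of elements of order $3$ in $\Aut(\fd)$ correspond to labelings $(s_i)$ of the affine diagram $D_4^{(r)}$ by coprime non-negative integers with $r\sum a_is_i=3$, up to symmetry of the diagram. Here the $a_i$ are the marks, $r=1$ for inner automorphisms and $r=3$ for outer ones. The nodes with $s_i=0$ form the Dynkin diagram of the fixed-point algebra.

For $r=3$ the marks are $1,2,1$. There are two labelings, and they give $A_2$ and $G_2$. This proves (1). If $\tau$ is outer in (2), it follows that $\tau'=x\tau x^{-1}$ with $x\in\Aut(\fd)$. The image of $x$ in $S_3$ centralizes that of $\tau$, so $x\tau^j$ is inner for some $j$, and we may use it in place of $x$.

For $r=1$ the central node has mark $2$ and the four ends have mark $1$. The type $A_1^3U(1)$ requires the label $1$ at the center and at one end, so it occurs for a single class in $\Aut(\fd)$. A representative multiplies the root vector of the central simple root by $e^{2\pi\sqrt{-1}/3}$ and fixes those of the other three simple roots. It commutes with all diagram automorphisms of $\fd$. Hence its class is a single orbit under inner automorphisms.
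\end{proof}

\subsection{Niemeier lattice with root lattice $D_4^6$}
Let $N=Ni(D_4^6)$, with root lattice $Q$ and lattice VOA $V_N$. Put $G=\Aut(V_N)$ and $\g=(V_N)_1=\g_1\oplus\dots\oplus\g_6$, where each $\g_i$ has type $D_4$. For $g\in G$, let $\bar g$ be its image in $\Out(\g)=S_3\wr S_6$.

We recall the following from \cite[Chapters 11, 16 and 18]{CS}. Identify $D_4^*/D_4$ with $\F_4=\{0,1,\xi,\xi^2\}$, on which $S_3$ acts as the group of additive automorphisms. Then $N/Q$ is the hexacode
\[
\{(a,b,c,f(1),f(\xi),f(\xi^2))\mid f=aX^2+bX+c\in\F_4[X]/(X^3-1)\}.
\]
The isometry group of $N$ is the semidirect product of the Weyl group and the stabilizer $H$ of this code in $S_3\wr S_6$. The map $H\to S_6$ is onto, and its kernel is the group $\langle\xi\rangle$ of scalars.

\begin{lemma}\label{L:G}
\begin{enumerate}[{\rm (1)}]
\item The image of $G$ in $\Out(\g)$ is $H$, and every inner automorphism of $\g$ extends to an element of $G$.
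\item The kernel $Z$ of the action of $G$ on $\g$ is a finite $2$-group.
\item The elements of $H$ that map to $3$-cycles in $S_6$ are all conjugate in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every isometry of $N$ lifts to $V_N$, and by \cite[Theorem 2.1]{DN} these lifts and the automorphisms $\exp(a_{(0)})$, $a\in\g$, generate $G$. The latter restrict to $\exp(\ad a)$, and lifts of Weyl group elements are also inner on $\g$.

(2) An element of $Z$ fixes the Heisenberg subVOA $M(1)$ pointwise. So it acts on $M(1)\otimes e^\lambda$ by $\chi(\lambda)$ for a character $\chi$ of $N$. This character is trivial on $Q$, and $|N/Q|=2^6$.

(3) The maps $f(X)\mapsto f(\xi X)$ and $f\mapsto Xf$ show that $H$ contains
\begin{align*}
s&:(a,b,c,u,v,w)\mapsto(\xi^2a,\xi b,c,v,w,u),\\
t&:(a,b,c,u,v,w)\mapsto(b,c,a,u,\xi v,\xi^2w).
\end{align*}
The image of $s$ in $S_6$ is a $3$-cycle, and its preimages $s,\xi s,\xi^2s$ are conjugate because $t^{-1}st=\xi s$. The claim follows since $H\to S_6$ is onto.
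\end{proof}

\begin{proposition}\label{P:conj}
Let $g,g'\in G$ have order $3$. Assume that $\g^g\cong\g^{g'}$ has one of the types
\begin{equation}\label{E:types}
A_2^3G_2^3,\qquad A_2^6,\qquad A_2^2D_4A_1^3U(1).
\end{equation}
Then $\langle g\rangle$ and $\langle g'\rangle$ are conjugate in $G$.
\end{proposition}

\begin{proof}
We are free to conjugate $g'$ and to invert it. We first arrange that
\begin{equation}\label{E:same}
\bar g=\bar g',\quad\text{and}\quad\g_i^g\cong\g_i^{g'}\text{ has type $A_2$, $G_2$ or $A_1^3U(1)$ if }g(\g_i)=\g_i.
\end{equation}
All types in \eqref{E:types} have rank $12$. An orbit of three ideals contributes $D_4$ to $\g^g$. A stable ideal contributes an algebra of rank $4$ if $g$ is inner on it, and $A_2$ or $G_2$ otherwise. The same holds for $g'$.

For the first two types, all ideals are therefore stable and all six actions are outer. Since $G$ induces every permutation of the ideals, we may assume $\g_i^g\cong\g_i^{g'}$ for all $i$. Both $\bar g$ and $\bar g'$ are non-trivial scalars, so \eqref{E:same} holds after inverting $g'$ if necessary.

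For the third type there is exactly one orbit of three ideals. Indeed, two orbits would give $D_4^2$, and with none the rank would force six outer actions, leaving no $D_4$. By Lemma \ref{L:G} (1) and (3), we may assume $\bar g=\bar g'$. The three stable ideals contribute $A_2^2A_1^3U(1)$, of rank $8$. So two actions are outer and give $A_2$, and one is inner and gives $A_1^3U(1)$. As $\bar g$ determines which one is inner, \eqref{E:same} holds.

Next we construct an inner automorphism $x$ of $\g$ such that $xg=g'x$ on $\g$. On a stable ideal, it is provided by Lemma \ref{L:D4} (2). On an orbit $\g_i\oplus g(\g_i)\oplus g^2(\g_i)$, let $x$ act on $g^j(\g_i)$ as $(g')^jg^{-j}$, for $j\in\Z/3\Z$. Then $xg=g'x$ there, and $x$ is inner because $\bar g=\bar g'$.

Extend $x$ to an element of $G$. Then $xgx^{-1}\in Zg'$. By Lemma \ref{L:G} (2), $\langle xgx^{-1}\rangle$ and $\langle g'\rangle$ are Sylow $3$-subgroups of the finite group $Z\langle g'\rangle$, so they are conjugate.
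\end{proof}

\section{$\Z_3$-orbifold construction and its reverse}

Let $V$ be a strongly regular holomorphic VOA and $\sigma$ an automorphism of order $3$. Up to isomorphism, there is a unique irreducible $\sigma^{\pm1}$-twisted module $V[\sigma^{\pm1}]$ \cite{DLM}. We write $V[\sigma^{\pm1}]_\Z$ for its part of integral $L(0)$-weight, and consider the following condition:
\begin{enumerate}[{\rm (I)}]
\item The $L(0)$-weights of $V[\sigma]$ and $V[\sigma^{-1}]$ lie in $\frac13\Z_{>0}$.
\end{enumerate}

\begin{theorem}[\cite{EMS,Mo}]\label{T:orb}
Assume that $\sigma$ satisfies {\rm (I)}.
\begin{enumerate}[{\rm (1)}]
\item The $V^\sigma$-module $\widetilde V_\sigma=V^\sigma\oplus V[\sigma]_\Z\oplus V[\sigma^{-1}]_\Z$ is a strongly regular holomorphic VOA, and a $\Z_3$-graded simple current extension of $V^\sigma$.
\item Let $g$ be the automorphism of $W=\widetilde V_\sigma$ that acts on the three summands by $1$, $e^{2\pi\sqrt{-1}/3}$ and $e^{-2\pi\sqrt{-1}/3}$. Then $g$ has order $3$ and satisfies {\rm (I)}, and $\widetilde W_g\cong V$.
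\end{enumerate}
\end{theorem}

\begin{remark}\label{R:orb}
A simple current extension is determined up to isomorphism by its module structure \cite[Proposition 5.3]{DM04b}. Hence the isomorphism class of $\widetilde V_\sigma$ depends only on the conjugacy class of the subgroup $\langle\sigma\rangle$ in $\Aut(V)$.
\end{remark}

\section{Uniqueness of the three holomorphic VOAs}

In this section, $V$ is a strongly regular holomorphic VOA of central charge $24$, and $V_1$ has type $E_{6,3}G_{2,1}^3$, $A_{2,3}^6$ or $A_{5,3}D_{4,3}A_{1,1}^3$. Let $\fs$ be a simple ideal of type $E_{6,3}$, $A_{2,3}$ or $A_{5,3}$, respectively.

\subsection{An inner automorphism of order $3$}
Fix a Cartan subalgebra $\fH$ of $V_1$, and regard the roots of $\fs$ as elements of $\fH\cap\fs$ by means of $(\cdot|\cdot)$. Choose roots $\alpha,\beta$ of $\fs$ with $(\alpha|\beta)=1$, and root vectors $e_\alpha,e_\beta$. Set
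\[
h=\tfrac13(\alpha+\beta).
\]
Since $\alpha+\beta$ has norm $6$ and $\fs$ has level $3$, we have $\langle h|h\rangle=2$. By Proposition \ref{P:int}, $\fH$ acts semisimply on $V$, and the eigenvalues of $h_{(0)}$ lie in $\frac13\Z$. Thus $\sigma_h^3=1$. As $\fs$ is simply-laced,
\begin{equation}\label{E:roots}
(h|\alpha)=(h|\beta)=1,\qquad |(h|\gamma)|\le\tfrac23\quad\text{for all roots }\gamma\ne\pm\alpha,\pm\beta\text{ of }\fs.
\end{equation}

\begin{lemma}\label{L:fix}
The Lie algebra $\fp=V_1^{\sigma_h}$ has type $A_2^3G_2^3$, $A_2^6$ or $A_2^2D_4A_1^3U(1)$, respectively. It contains $e_\alpha$ and $e_\beta$, and $\fH$ is a Cartan subalgebra of it.
\end{lemma}

\begin{proof}
The automorphism $\sigma_h$ is trivial on $\fH$ and on the simple ideals other than $\fs$. By \eqref{E:roots}, the roots of $\fs^{\sigma_h}$ are $\pm\alpha$, $\pm\beta$ and those $\gamma$ with $(\gamma|\alpha)=-(\gamma|\beta)$. Such a $\gamma$ is either orthogonal to $\alpha$ and $\beta$, or satisfies $(\gamma|\alpha-\beta)=\pm2$ and hence equals $\pm(\alpha-\beta)$. So the root system of $\fs^{\sigma_h}$ consists of the $A_2$ spanned by $\alpha,\beta$ and the roots orthogonal to it. In $E_6$, $A_2$ and $A_5$, the latter form $A_2^2$, $\emptyset$ and $A_2$, respectively.
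\end{proof}

\begin{lemma}\label{L:bound}
Every eigenvalue $m$ of $h_{(0)}$ on $V_n$ satisfies $|m|\le n$.
\end{lemma}

\begin{proof}
This is clear for $n=0$, and for $n=1$ it follows from \eqref{E:roots}. On $\Omega_\fs$ we have $|m|\le(3+3)/3=2$ by \eqref{E:top}. So the bound holds on $\Omega_\fs\cap V_n$ for all $n$. If $x\in\fs$ is a weight vector and $j>0$, then $x_{(-j)}$ raises $n$ by at least $1$ and, by \eqref{E:roots}, changes $m$ by at most $1$. These modes generate $V$ from $\Omega_\fs$.
\end{proof}

Let $e$ denote the vector $\1$, regarded as an element of $V^{(h)}$. By \eqref{E:shift},
\begin{equation}\label{E:e}
L(0)e=e,\qquad x_{(0)}e=\langle h|x\rangle e\quad(x\in\fH).
\end{equation}
In particular $h_{(0)}e=2e$. The linear form $\langle h|\cdot\rangle$ equals $(\alpha+\beta|\cdot)$ on $\fs$ and vanishes on the other ideals. Thus $e$ has weight $\alpha+\beta$ for $\fH$.

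\begin{proposition}\label{P:order}
The automorphism $\sigma_h$ has order $3$ and satisfies {\rm (I)}.
\end{proposition}

\begin{proof}
If $\sigma_h=1$, then $V^{(h)}$ is an irreducible untwisted module, so $V^{(h)}\cong V$. By \eqref{E:e}, $h_{(0)}$ then has the eigenvalue $2$ on $V_1$, contrary to Lemma \ref{L:bound}. Hence the order is $3$. By \eqref{E:shift} and Lemma \ref{L:bound}, the $L(0)$-weights of $V^{(\pm h)}$ have the form $n\pm m+1\ge1$ with $n\in\Z$ and $m\in\frac13\Z$.
\end{proof}

\subsection{Identification of the Lie algebra}
Let $W=\widetilde V_{\sigma_h}$, and let $g\in\Aut(W)$ be as in Theorem \ref{T:orb} (2). Then
\[
W_1=\fp\oplus(V^{(h)})_1\oplus(V^{(-h)})_1,\qquad W_1^g=\fp,\qquad e\in W_1.
\]
The brackets of $V_1$ and $W_1$ agree on $\fp$, and so do their forms $\langle\cdot|\cdot\rangle$. The Lie algebra $W_1$ is semisimple by Proposition \ref{P:DM}. By \eqref{E:shift}, $\fH$ acts semisimply on $W_1$, and $\ad h$ has rational eigenvalues.

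\begin{proposition}\label{P:D4}
The element $h$ lies in a simple ideal of $W_1$ of type $D_{4,1}$.
\end{proposition}

\begin{proof}
Choose a Cartan subalgebra $\fT$ of $W_1$ containing $h$. Then $h$ lies in the real span $\fT_\R$ of the coroots. The form $\langle\cdot|\cdot\rangle$ is positive-definite on $\fT_\R$, because all levels are positive. Since $[h,e]=2e$, some root of $W_1$ takes the value $2$ on $h$. Let $\fd$ be the simple ideal to which this root belongs, and let $k$ be its level. Write the root as $\langle u|\cdot\rangle$ with $u\in\fT_\R\cap\fd$. Then $\langle u|h\rangle=2$ and $\langle u|u\rangle\le2/k$, so
\[
0\le\langle h-u|h-u\rangle\le2-4+2/k.
\]
Hence $k=1$ and $h=u\in\fd$.

As $g$ fixes $h$, it preserves $\fd$. The vectors $e_\alpha$, $e_\beta$ and $e$ lie in $\fd$, since $\ad h$ multiplies them by $1$, $1$ and $2$. Suppose that $g$ is inner on $\fd$, so that $\fd^g$ and $\fd$ have the same rank. Since $\fd^g$ is a direct summand of the Lie algebra $\fp$, the subspace $\fH\cap\fd$ is a Cartan subalgebra of $\fd^g$, and therefore of $\fd$. With respect to it, $e_\alpha$, $e_\beta$ and $e$ are root vectors, and the root of $e$ is the sum of the other two roots. This implies $[e_\alpha,e_\beta]\ne0$. But $[e_\alpha,e_\beta]=0$, because $\alpha+\beta$ has norm $6$ and is not a root of $\fs$. Hence $g$ is outer on $\fd$. Since $g^3=1$, the type of $\fd$ is $D_4$.
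\end{proof}

\begin{proposition}\label{P:W}
The VOA $W$ is isomorphic to $V_N$, where $N=Ni(D_4^6)$.
\end{proposition}

\begin{proof}
The ideal $D_{4,1}$ has $h^\vee/k=6$. By Proposition \ref{P:DM} (1), $\dim W_1=168$, and the dual Coxeter number of every simple ideal is divisible by $6$. The remaining ideals have total dimension $140$. So their types are among
\[
D_4,\ A_5,\ C_5,\ E_6,\ D_7,\ E_7,\quad\text{of dimensions}\quad 28,\ 35,\ 55,\ 78,\ 91,\ 133.
\]
These dimensions are divisible by $7$, except for $55\equiv-1$ and $78\equiv1$. Hence $C_5$ and $E_6$, each of which occurs at most twice, occur equally often. Removing $C_5E_6$, $E_7$ or $D_7$ would leave dimension $7$, $7$ or $49$, which is not a sum of dimensions in the list. Thus only $D_4$ and $A_5$ occur, and $W_1$ has type $D_4^6$ or $A_5^4D_4$.

In the second case $g$ preserves each ideal of type $A_5$, since $\fp$ has no ideal of that type. It is then inner on these four ideals, and $\fp$ has rank at least $20$. But $\fp$ has rank $12$. So $W_1$ has type $D_4^6$, and Proposition \ref{P:DM} (2) applies.
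\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Propositions \ref{P:order} and \ref{P:W} and Theorem \ref{T:orb} (2), there is an automorphism $g$ of $V_N$, of order $3$ and satisfying (I), such that $V\cong(\widetilde{V_N})_g$ and $(V_N)_1^g\cong\fp$. In the same way, $V'\cong(\widetilde{V_N})_{g'}$ for some $g'$. By Lemma \ref{L:fix}, the fixed-point algebras of $g$ and $g'$ in $(V_N)_1$ have the same type, which is one of those in \eqref{E:types}. By Proposition \ref{P:conj}, $\langle g\rangle$ and $\langle g'\rangle$ are conjugate in $\Aut(V_N)$. Hence $V\cong V'$ by Remark \ref{R:orb}.
\end{proof}

In particular, $V$ is isomorphic to each of the VOAs with the same weight one Lie algebra constructed in \cite{Mi,SS}.

\end{document}
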